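# The Weak-Coupling Conductivity of Clean Graphene: the Massless Boltzmann Operator without Collinear Cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized quantum Boltzmann equation for massless Dirac fermions in two dimensions, with the dynamically screened Coulomb interaction and no cut-off. We prove the weak-coupling formula for the conductivity predicted in 2008 by Kashuba and by Fritz, Schmalian, Müller and Sachdev. The relative error is exactly of order $1/\log(1/\alpha)$, where $\alpha$ is the coupling constant. The same upper bound on the error holds for the shear viscosity, at any chemical potential. The limiting operator acts on three functions of the direction of motion, and its form domain is $H^{1/2}(\mathbb T)^3$. We also prove the linear growth of the angular relaxation rates found numerically by Kiselev and Schmalian, and we compute the slopes exactly.

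## 1. Introduction

In 1947, Wallace [19] found that the energy bands of a single sheet of graphite meet in cones. Near these points the electrons are massless relativistic particles in two space dimensions. In a clean sample at positive temperature, they are modelled by a Boltzmann equation with Fermi–Dirac statistics and Coulomb collisions of strength $\alpha$.

At charge neutrality, electrons and holes can carry a current without carrying momentum. Collisions alone then make the conductivity finite. Kashuba [9] and Fritz, Schmalian, Müller and Sachdev [5] predicted its behavior as $\alpha\to0$. In the form given in [5], the prediction is
$$
\sigma=\frac{e^2}{2\pi\hbar\,\alpha^2}\left[\frac{N\log 2}{\gamma_1}+O\Big(\frac1{\log(1/\alpha)}\Big)\right].\tag{1.1}
$$
Here $N=4$ is the number of flavors and $\gamma_1$ is an explicit collision integral.

One cannot obtain (1.1) by expanding the collision operator in $\alpha$, because the coefficient of $\alpha^2$ is infinite on most smooth functions. Massless particles moving in parallel do not separate, and in two dimensions this makes the collision rate diverge logarithmically. The Coulomb kernel also has a non-integrable singularity at grazing collisions. Screening removes the divergence, but it introduces a plasmon resonance at which the interaction is enhanced. In this paper we prove (1.1) with all three effects present.

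### 1.1. A brief history of previous results

Sachdev [15] noted the collinear divergence of the phase space in 1998. The papers [5, 9] replace the divergent integral by a multiple of $\log(1/\alpha)$ and argue that only the zero modes of its coefficient contribute to transport. They estimate neither the spectrum of that coefficient nor the remainder. The same reasoning was applied to the viscosity in [13]. The predicted scattering rate was later measured in [6].

Schütt, Ostrovsky, Gornyi and Mirlin [16] studied the relaxation rates in the random phase approximation (RPA), and stressed that the full RPA interaction belongs in the kinetic equation. Hydrodynamic models built on the three collinear modes were developed in [14]; see also the review [12]. In 2019, Kiselev and Schmalian [10, 11] evaluated the collision matrix on these modes numerically. They found rates growing linearly in the angular harmonic and interpreted them as Lévy flights. To our knowledge, neither this law nor (1.1) has been proved before.

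#### 1.1.1. On singular kernels in mathematical kinetic theory

A non-integrable angular singularity makes the collision operator behave like a fractional diffusion [1, 7]. For the classical Lenard–Balescu equation, dynamical screening is analyzed in [4, 18]. These works concern massive particles, for which there is no collinear divergence.

## 2. Statement of the main results and strategies

### 2.1. Notations

We set $\hbar$, the Fermi velocity and $k_BT$ equal to one. We fix $N\ge2$ and a chemical potential $\mu\in\mathbb R$. Constants in $\lesssim$ and $\approx$ may depend on $N$ and $\mu$. Except in §5.2, they may also depend on a fixed angular harmonic $m$. They never depend on $\alpha$. For $0<\alpha<1/2$ we put
$$\ell=\log(1/\alpha),\qquad \eta=\alpha^{1/10}.$$

A state is a pair $(p,\theta)\in\mathbb R\times\mathbb T$, where $p$ is the energy, negative in the lower band. Its velocity, momentum, energy-momentum and spinor are
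$$v=(\cos\theta,\sin\theta),\quad k=pv,\quad K=(p,k),\quad u=2^{-1/2}(1,e^{i\theta}).$$
The measure $dk=|p|\,dp\,d\theta$ covers both bands. We write
$$n(p)=(e^{p-\mu}+1)^{-1},\qquad h=\sqrt{n(1-n)}\approx e^{-|p|/2}.$$
For a transfer $Q=(\omega,\mathbf q)$, let $(q,\varphi)$ be the polar coordinates of $\mathbf q$, and set
$$\kappa=|q^2-\omega^2|^{1/2},\qquad \tau=\big|q-|\omega|\big|,\qquad R=\max(q,|\omega|).$$
We call $Q$ *space-like* if $|\omega|<q$ and *time-like* if $|\omega|>q$.

### 2.2. The collision operator

The spectral density, the polarization and the RPA dielectric function are
$$\rho(q,\omega)=\frac{N}{4\pi}\int(n_3-n_1)\,|\langle u_3,u_1\rangle|^2\,\delta^{(3)}(K_1-K_3-Q)\,dk_1dk_3,$$
$$\Pi(q,\zeta)=\frac1\pi\int_{\mathbb R}\frac{\rho(q,\omega)}{\omega-\zeta}\,d\omega,\qquad \varepsilon_\alpha(Q)=1+\frac{2\pi\alpha}{q}\,\Pi(q,\omega+i0).$$
For a collision $(1,2)\to(3,4)$, the direct amplitude divided by $\alpha$ is
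$$T_{13}=\frac{2\pi\langle u_3,u_1\rangle\langle u_4,u_2\rangle}{|k_1-k_3|\,\varepsilon_\alpha(K_1-K_3)}.$$
The amplitude $T_{14}$ is obtained by exchanging $3$ and $4$. Set
$$W_\alpha=(N-1)|T_{13}|^2+\tfrac12|T_{13}-T_{14}|^2,\qquad d\nu=(2\pi)^{-5}\delta^{(3)}(K_1+K_2-K_3-K_4)\prod_{i=1}^4h_i\,dk_i .$$
For $\alpha=0$ this is the kernel of [5, (3.23)], including the exchange and annihilation channels. As in [5], we omit the Auger processes, which require exactly collinear momenta. Thus $\nu$ is carried by non-collinear collisions.

We write the distribution as $n+h^2\chi$, with $\chi\in H=L^2\big((2\pi)^{-2}h^2dk\big)$. The linearized collision operator is $\alpha^2L_\alpha$, where $L_\alpha$ is defined by the quadratic form
$$D_\alpha(\chi)=\frac14\int W_\alpha|\Delta\chi|^2\,d\nu\in[0,\infty],\qquad \Delta\chi=\chi_1+\chi_2-\chi_3-\chi_4 .$$
This form is closed by Fatou's lemma. For $\alpha>0$ it is densely defined by Lemma 3.1. By rotation invariance and Parseval's identity, $D_\alpha(\chi)$ is the sum of the values of $D_\alpha$ on the angular harmonics of $\chi$.

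### 2.3. Spaces and main theorems

Let $V=\operatorname{span}\{1,\operatorname{sgn}p,p\}$, with any fixed norm $|\cdot|$. For $b\in V$, we write $b'$ for the coefficient of $p$. Define
$$H_c=\{a_0(\theta)+a_1(\theta)\operatorname{sgn}p+a_2(\theta)p:\ a_i\in L^2(\mathbb T)\},\qquad \mathcal N=\operatorname{span}\{1,\operatorname{sgn}p,p,pe^{\pm i\theta}\}.$$
Let $P$ be the orthogonal projection of $H$ onto $H_c$, and let $Z_0=\int|p|h^2dp$.

**Theorem 2.1** (The limit operator). *We have $D_0(\chi)<\infty$ if and only if $\chi\in H_c$ and $a_0,a_1,a_2\in H^{1/2}(\mathbb T)$. In that case*
$$D_0(\chi)+\|\chi\|_H^2\approx\sum_i\|a_i\|_{H^{1/2}}^2 .$$
*The associated operator $L_0$ on $H_c$ has null space $\mathcal N$. For $b\in V$,*
$$\lim_{|m|\to\infty}\frac{D_0(be^{im\theta})}{|m|}=\frac N4A(b),\tag{2.1}$$
*where*
$$A(b)=2Z_0\int h^2|b|^2dp-\iint\operatorname{sgn}(p\tilde p)\min(|p|,|\tilde p|)\,h^2(p)h^2(\tilde p)\,b(p)\overline{b(\tilde p)}\,dp\,d\tilde p .$$
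*If $\mu=0$, then $L_0e^{im\theta}=\gamma_me^{im\theta}$, with $\gamma_m>0$ for $m\neq0$ and $\gamma_m/|m|\to\pi N$.*

At neutrality, the charge modes are therefore governed to leading order by $\pi N|\partial_\theta|$, which generates a Cauchy process. This is the law proposed in [10].

We define transport coefficients by the usual variational principle [2, 5]:
$$S_\alpha(j,z)=\sup_{\chi\in H}\big\{2\operatorname{Re}\langle j,\chi\rangle-z\|\chi\|_H^2-D_\alpha(\chi)\big\},\qquad z\ge0 .$$
For $\alpha,z>0$ this equals $\langle j,(z+L_\alpha)^{-1}j\rangle$. The quantity $S_\alpha(j,0)$ is its limit as $z\downarrow0$.

**Theorem 2.2** (Transport coefficients). *Let $j=j_0(p)e^{im\theta}$, where $|j_0|$ is bounded by a polynomial. Fix $z\ge0$, and assume $j\perp\mathcal N$ if $z=0$. Then $S_0(j,z)$ is finite, and for all sufficiently small $\alpha$,*
$$|S_\alpha(j,z)-S_0(j,z)|\le \frac{C_{j,z}}{\log(1/\alpha)} .$$

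By Theorem 2.1, $S_0(j,z)$ is determined by a $3\times3$ matrix. Theorem 2.2 applies to each harmonic of the stress $p\cos\theta\sin\theta$, which gives the shear viscosity. It also applies to the component of the current orthogonal to the momentum. At neutrality, the conductivity is $\sigma_\alpha=(e^2/\hbar)N\alpha^{-2}S_\alpha(\cos\theta,0)$.

**Theorem 2.3** (Main Theorem). *Let $\mu=0$. There are $c,C>0$ such that, for all sufficiently small $\alpha$,*
$$\frac c{\log(1/\alpha)}\le\frac{2\pi\hbar\,\alpha^2}{e^2}\,\sigma_\alpha-\frac{N\log2}{\gamma_1}\le\frac C{\log(1/\alpha)} .$$

For $N=4$, the numerical evaluation in [5] gives $\gamma_1\simeq3.646$, so that $N\log2/\gamma_1\simeq0.760$. We do not use or verify these digits. Our theorems concern the kinetic equation; its derivation from the many-body problem is a separate question.

**Corollary 2.4.** *Let $\chi_\alpha$ solve $(\partial_t+v\cdot\nabla+L_\alpha)\chi_\alpha=0$ with fixed data $\chi^{in}\in L^2(\mathbb R^2;H)$. For each $t>0$, $\chi_\alpha(t)$ converges strongly as $\alpha\to0$ to the solution of $(\partial_t+v\cdot\nabla+L_0)\chi=0$ with data $P\chi^{in}$.*

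### 2.4. Main estimates

For a function $g(p)$, define
$$|g|_\alpha^2=\int w_\alpha|g|^2dp,\qquad w_\alpha=\min\big(1,|p|^{1/2},|p|^{3/2}/\alpha\big)e^{-|p|}.$$
For $|p|\ge\alpha$ the weight equals $w=\min(1,|p|^{1/2})e^{-|p|}$. The norm is finite whenever $ge^{im\theta}\in H$. If $|j_0|$ is bounded by a polynomial, the Cauchy–Schwarz inequality gives, uniformly in $\alpha$,
$$\Big|\int|p|h^2j_0\bar g\,dp\Big|\le C_{j_0}|g|_\alpha .\tag{2.2}$$

In the next two propositions, $\chi_0=be^{im\theta}$ with $b\in V$, the function $\psi=ge^{im\theta}\in H$ satisfies $P\psi=0$, and $\alpha\le\alpha_0(m)$.

**Proposition 2.5.** *We have $\ell\,|g|_\alpha^2\lesssim D_\alpha(\psi)$ and $\ell\,|g|_\alpha^2\lesssim D_0(\psi)$.*

**Proposition 2.6.** *We have*
$$D_0(\chi_0)\lesssim|b|^2,\qquad|D_\alpha(\chi_0)-D_0(\chi_0)|\lesssim\eta^{1/6}|b|^2 .\tag{2.3}$$
*If $D_\alpha(\psi)<\infty$, then*
$$|D_\alpha(\chi_0,\psi)|\lesssim\ell^{-1/2}\,|b|\,D_\alpha(\psi)^{1/2}.\tag{2.4}$$

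### 2.5. Main difficulties and our strategy

We first fix the energy-momentum transfer. This is the relativistic form of Carleman's representation, which Jang and Strain [8] used for massive particles without angular cut-off. In the plane it is explicit in the elliptic coordinates of [5, 15]. The collinear singularity becomes the factor $\kappa^{-2}$ on the light cone.

Because of the plasmon, a pointwise lower bound on $|\varepsilon_\alpha|$ uniform in $\alpha$ is not available. We use a Kramers–Kronig sum rule instead; related sum rules are used for hot gauge theories in [3]. It says that $|\varepsilon_\alpha|^{-2}$ has mean at most one for a measure independent of $\alpha$. Since $\varepsilon_\alpha$ is close to one on most of that measure, little mass is left for the resonance.

The weighted $L^2$ bound of Proposition 2.5 does not by itself give (2.4), because grazing collisions cost regularity in $p$. We recover that regularity, with the same large factor $\ell$, from nearly collinear collisions with small energy transfer.

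### 2.6. Outline of the article

We prove the upper bounds in §3 and the coercive estimates in §4. Theorem 2.1 is proved in §5. The remaining main results are proved in §6. In §7 we prove the lemmas stated next.

### 2.7. Preliminary lemmas

A *transition* with transfer $Q$ is a pair $a=(K_1,K_3)$ with $K_1-K_3=Q$. We set
$$x=p_1+p_3,\qquad\delta=\theta_1-\theta_3\in(-\pi,\pi],\qquad[\chi]=\chi_1-\chi_3 .$$
A collision consists of two transitions, $a=(K_1,K_3)$ and $\tilde a=(K_4,K_2)$, with the same transfer. Then $\Delta\chi=[\chi](a)-[\chi](\tilde a)$.

**Lemma 2.7** (Carleman representation). *We have*
$$x^2-q^2=4p_1p_3\cos^2\tfrac\delta2,\qquad q^2-\omega^2=4p_1p_3\sin^2\tfrac\delta2 .\tag{2.5}$$
*Up to endpoints, transitions are parametrized by $x$ and a choice between two mirror images. Here $|x|>q$ if $Q$ is space-like, and $|x|<q$ if $Q$ is time-like. On each of the two branches put*
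$$d\lambda_Q=|x^2-q^2|^{1/2}h_1h_3\,dx,$$
*and let $Z=Z(Q)$ be the total mass. Define*
$$d\Lambda=\frac{d\varphi\,dq\,d\omega}{q\kappa^2}\,d\lambda_Q(a)\,d\lambda_Q(\tilde a).$$
*Then*
$$|T_{13}|^2d\nu=\frac{d\Lambda}{128\pi^3|\varepsilon_\alpha|^2},\qquad \rho=\frac{N\sinh(\omega/2)\,Z}{8\pi\kappa},\tag{2.6}$$
$$\frac{d\varphi\,dq\,d\omega}{q\kappa^2}\,d\lambda_Q=\frac{4\cos^2(\delta/2)}{q^2\kappa}\,h_1h_3\,dk_1dk_3 .\tag{2.7}$$

Put $E_\alpha(\chi)=\int|\varepsilon_\alpha|^{-2}|\Delta\chi|^2d\Lambda$. By (2.6) and the symmetry $3\leftrightarrow4$,
$$(N-1)E_\alpha\le512\pi^3D_\alpha\le(N+1)E_\alpha .$$

**Lemma 2.8.** *We have $\tau\le2\min(|p_1|,|p_3|)$, $R\le|p_1|+|p_3|$ and $\kappa^2\ge q\tau$. Let $\theta_*$ be the polar angle of $\mathbf q/\omega$. For $i=1,3$,*
$$1-\cos(\theta_i-\theta_*)\le\frac\tau{|p_i|}+\frac\tau q\,\mathbf 1_{|\omega|<q}.\tag{2.8}$$
*The density of $\lambda_Q$ is uniformly bounded, and*
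$$\int\big(1+|p_1p_3|^{-1/2}\big)d\lambda_Q\lesssim(1+R)^2e^{-R/2}.\tag{2.9}$$
*For time-like $Q$ we also have $Z\lesssim q^2e^{-R/2}$.*

**Lemma 2.9.** *Let $d\rho_q=\omega^{-1}\rho(q,\omega)\,d\omega$, which is a positive measure. Then*
$$|\Pi(q,\omega+i0)|\lesssim(1+q)^2\big(1+\sqrt{q/\tau}\big),\tag{2.10}$$
$$\rho_q(\mathbb R)\lesssim1+q,\qquad\rho_q\{\tau<\eta\}\lesssim(1+q)\sqrt{\eta/q},\tag{2.11}$$
$$\int|\varepsilon_\alpha|^{-2}d\rho_q\le\rho_q(\mathbb R).\tag{2.12}$$

By (2.6), we also have $Z\kappa^{-1}d\omega\lesssim d\rho_q$.

## 3. Main upper bound estimates

### 3.1. Lipschitz functions

**Lemma 3.1.** *If $|\chi(K)-\chi(\tilde K)|\le|K-\tilde K|$, then $E_\alpha(\chi)\lesssim\ell$.*

*Proof.* Since $|\Delta\chi|\lesssim R$, we must bound
$$\iint\frac{R^2Z^2}{q\kappa^2|\varepsilon_\alpha|^2}\,dq\,d\omega .$$
If $|\omega|\le q/2$, then $\kappa\approx q=R$. This region contributes $O(1)$ by (2.9), (2.11) and (2.12).

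Now let $|\omega|\ge q/2$. By (2.10), for a large constant $C$ we have $|\varepsilon_\alpha|\ge1/2$ outside
$$B=\{q\le C\alpha\}\cup\{q\ge1/(C\alpha)\}\cup\{q\tau\le C\alpha^2(1+q)^4\}.$$
Outside $B$, the integrand is $O(e^{-q/2}/\tau)$ if $|\omega|\le2q$, and $O(q^3e^{-|\omega|})$ otherwise. This contributes $O(\ell)$.

On $B$ we use $|\varepsilon_\alpha|\ge2\pi\alpha|\rho|/q$ and (2.6). The integrand is then at most
$$C\alpha^{-2}qR^2\sinh^{-2}(\omega/2)\lesssim\alpha^{-2}qe^{-R/4},$$
whose integral over $B$ is $O(1)$. ∎

### 3.2. Cancellation estimates

Let $\chi_0=be^{im\theta}$ with $b\in V$. By (2.5), $p_1$ and $p_3$ have the same sign exactly when $Q$ is space-like. Therefore
$$c(Q)=\big(b(p_1)-b(p_3)\big)e^{im\theta_*}$$
depends only on $Q$, and it cancels in $\Delta\chi_0$.

**Lemma 3.2.** *We have*
$$|[\chi_0]-c(Q)|\lesssim|b|\big(\kappa+|\sin\tfrac\delta2|\big)\approx|b|\,\kappa\big(1+|p_1p_3|^{-1/2}\big).\tag{3.1}$$
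*For every $F=F(q,\omega)\ge0$,*
$$\int F|\Delta\chi_0|^2d\Lambda\lesssim|b|^2\int_0^\infty q^{-1/2}e^{-q/3}\int F\,d\rho_q\,dq .\tag{3.2}$$

*Proof.* Take $|b|=1$. Let $Q$ be space-like, and suppose $|p_1|\ge|p_3|$; the other case is symmetric. Then
$$[\chi_0]-c(Q)=b(p_3)(e^{im\theta_1}-e^{im\theta_3})+b'\omega\,(e^{im\theta_1}-e^{im\theta_*}).\tag{3.3}$$
The first term is $O\big((1+|p_3|)|\sin\frac\delta2|\big)$, and $|p_3||\sin\frac\delta2|\le\kappa$ by (2.5). Since $|p_1|\ge q/2$, (2.8) bounds the second term by $C\sqrt{q\tau}\le C\kappa$.

If $Q$ is time-like, (2.8) gives the bound $C\sum_{i=1,3}(1+|p_i|)\sqrt{\tau/|p_i|}$. In this case $\tau\le\kappa^2/|\omega|$ and $|p_1|,|p_3|\le|\omega|$. This proves (3.1).

We next show that
$$\int|[\chi_0]-c(Q)|^2d\lambda_Q\lesssim\kappa\sqrt q\,e^{-R/3}.$$
The term $\kappa^2Z$ satisfies this bound by Lemma 2.8. For the other term, (2.5) gives
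$$|x^2-q^2|^{1/2}\sin^2\tfrac\delta2\le\kappa|\sin\tfrac\delta2|.$$
In the time-like case, $x$ ranges over an interval of length $2q$. In the space-like case,
$$\sin^2\tfrac\delta2=\frac{q^2-\omega^2}{x^2-\omega^2}\le\frac{q^2}{x^2}\le\frac q{|x|}.$$
Integration in $x$ gives the bound in both cases. Multiplying by $Z/(q\kappa^2)$ and using $Z\kappa^{-1}d\omega\lesssim d\rho_q$, we obtain (3.2). ∎

Define $G=\{\eta\le q\le1/\eta,\ \tau\ge\eta\}$. By (2.10), $|\varepsilon_\alpha-1|\lesssim\alpha\eta^{-2}=\eta^8$ on $G$.

**Lemma 3.3.** *The estimates (2.3) hold, and*
$$\int_{G^c}\big(1+|\varepsilon_\alpha|^{-2}\big)|\Delta\chi_0|^2d\Lambda\lesssim\eta^{1/3}|b|^2 .\tag{3.4}$$

*Proof.* For $\eta\le q\le1/\eta$, subtract the contribution of $G$ from the sum rule (2.12). This gives
$$\int_{\tau<\eta}|\varepsilon_\alpha|^{-2}d\rho_q\le\rho_q(\mathbb R)-(1-C\eta^8)\rho_q\{\tau\ge\eta\}\lesssim(1+q)\big(\sqrt{\eta/q}+\eta^8\big).$$
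For the other values of $q$ we use (2.12) directly. The same bounds hold without the factor $|\varepsilon_\alpha|^{-2}$, by (2.11). By (3.2), the left side of (3.4) is $O(\eta^{1/2}\ell\,|b|^2)$, which proves (3.4).

Taking $F=1$ in (3.2) gives $D_0(\chi_0)\lesssim|b|^2$. Finally, $\sqrt{D_\alpha}$ is the $L^2$ norm of an expression linear in the amplitudes. Hence
$$\big|\sqrt{D_\alpha(\chi_0)}-\sqrt{D_0(\chi_0)}\big|^2\lesssim\int|\varepsilon_\alpha^{-1}-1|^2|\Delta\chi_0|^2d\Lambda\lesssim\eta^{1/3}|b|^2 .\qquad∎$$

### 3.3. The mixed term

Fix $0\le\phi\in C_c^\infty(1,2)$ with $\int\phi=1$. Define
$$c_g(\omega)=\int\phi(r)\big(g(r+\omega)-g(r)\big)dr,$$
$$\mathcal C(g)=\sum_\pm\int_{\eta^2}^2\frac{d\omega}{\omega^{3/2}}\int_{\eta/2}^\infty w(r)\,\big|g(\pm(r+\omega))-g(\pm r)\mp c_g(\omega)\big|^2dr .$$
Adding an element of $V$ to $g$ does not change $\mathcal C(g)$. Moving the difference onto $\phi$ shows that $|c_g(\omega)|\lesssim\omega\|g\|_{L^2(1,4)}$ for $0<\omega\le2$.

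**Lemma 3.4.** *For any $\psi=ge^{im\theta}\in H$ with $E_\alpha(\psi)<\infty$,*
$$|D_\alpha(\chi_0,\psi)|\lesssim|b|\Big(\eta^{1/6}E_\alpha(\psi)^{1/2}+|g|_\alpha+\mathcal C(g)^{1/2}\Big).$$

*Proof.* The left side is at most $C\int|\varepsilon_\alpha|^{-2}|\Delta\chi_0||\Delta\psi|\,d\Lambda$. On $G^c$ we use (3.4) and the Cauchy–Schwarz inequality. By the symmetry $a\leftrightarrow\tilde a$, it remains to bound
$$J=\int_G|\Delta\chi_0|\,|[\psi](a)|\,d\Lambda .$$

Let $M=\max(|p_1|,|p_3|)$ and $t=\tan\frac\delta2$. Then $R\le2M=|\omega|+|x|$ and $e^{-R/2}h_1h_3\lesssim e^{-M}$. Also $q^2=(\omega^2+x^2t^2)\cos^2\frac\delta2$. We integrate in $\tilde a$ using (3.1) and (2.9), and then apply (2.7):
$$J\lesssim|b|\iiint\mathbf 1_G\,\frac{Me^{-3M/4}\,|[\psi]|}{\omega^2+x^2t^2}\,d\delta\,dp_1dp_3 .$$
On $G$ we have $|p_1|,|p_3|\ge\eta/2$. We will use the two formulas
$$\int_{-\pi}^\pi\frac{M\,d\delta}{\omega^2+x^2t^2}=\frac\pi{|\omega|},\qquad\int_{|p|\ge\eta/2}\big(1+|p|^{-1/8}\big)e^{-2|p|/3}|g|\,dp\lesssim|g|_\alpha .\tag{3.5}$$

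For time-like $Q$, use $|[\psi]|\le|g_1|+|g_3|$ and $|\omega|\ge M$. For space-like $Q$, use $|[\psi]|\le|g_1-g_3|+C|t||g_3|$. In the latter case $|x|\ge M$, and $\omega^2+x^2t^2\ge|\omega|^{1/2}|xt|^{3/2}$.

After integration in $\delta$, each term other than $|g_1-g_3|$ therefore has a kernel bounded by
$$C(|\omega|M)^{-1/2}e^{-3M/4}\lesssim|p_i|^{-1/8}e^{-2|p_i|/3}\,|\omega|^{-7/8}e^{-|\omega|/24},\qquad i=1,3 .$$
By (3.5), these terms contribute $O(|g|_\alpha)$.

For the term $|g_1-g_3|$ there are three ranges.

- If $|\omega|\ge2$, then (3.5) gives $O(|g|_\alpha)$.
- If $|\omega|\le\eta^2$, we use $\omega^2+x^2t^2\ge q^2\ge\eta^2$. The length of the $\omega$-interval compensates for the factor $\eta^{-2}$, and we again get $O(|g|_\alpha)$.
- If $\eta^2\le|\omega|\le2$, the contribution is at most
$$C\sum_\pm\int_{\eta^2}^2\frac{d\omega}\omega\int_{\eta/2}^\infty e^{-3r/4}\,|g(\pm(r+\omega))-g(\pm r)|\,dr .$$

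In the last integral we add and subtract $\pm c_g(\omega)$. Since $\int_0^2\int_0^\infty\omega^{-1/2}e^{-3r/2}w^{-1}dr\,d\omega<\infty$, the Cauchy–Schwarz inequality bounds it by $C(\mathcal C(g)^{1/2}+|g|_\alpha)$. ∎

## 4. Main coercive estimates

In the following three lemmas, $\psi=ge^{im\theta}\in H$ is arbitrary. We write $I=\{1<|p|<7\}$.

### 4.1. Nearly collinear collisions

**Lemma 4.1.** *We have $\mathcal C(g)\lesssim\ell^{-1}E_\alpha(\psi)+\eta|g|_\alpha^2$.*

*Proof.* Restrict $E_\alpha$ to
$$\eta^2\le\omega\le2,\qquad q=\omega+\tau,\qquad\alpha\le\tau\le\sqrt\alpha=\eta^5 .$$
There $q\kappa^2\approx\omega^2\tau$, and $|\varepsilon_\alpha|\lesssim1$ by (2.10).

For the first transition take $(p_1,p_3)=(r+\omega,r)$ or $(-r,-r-\omega)$, with $r\ge\eta/2$. Since
$$x^2-q^2=(2r-\tau)(2r+2\omega+\tau),\tag{4.1}$$
we have $d\lambda_Q\gtrsim\sqrt\omega\,w(r)\,dr$. For the second take $(p_4,p_2)=(\tilde r+\omega,\tilde r)$ with $1<\tilde r<2$. There $d\lambda_Q\gtrsim\phi(\tilde r)\,d\tilde r$.

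By (2.8), all four angles are within $O(\eta^{3/2})$ of $\theta_*$. Hence
$$|g_1+g_2-g_3-g_4|^2\lesssim|\Delta\psi|^2+\eta^3\sum_i|g_i|^2 .$$
Integrate this against $\omega^{-3/2}\tau^{-1}w(r)\phi(\tilde r)\,dr\,d\tilde r\,d\tau\,d\omega$, and apply Jensen's inequality in $\tilde r$. We have $\int d\tau/\tau=\ell/2$, $\int\omega^{-3/2}d\omega\lesssim\eta^{-1}$ and $w(r)\lesssim w(r+\omega)$. Thus $\ell\,\mathcal C(g)\lesssim E_\alpha(\psi)+\ell\eta^2|g|_\alpha^2$. ∎

**Lemma 4.2.** *There is $b\in V$ such that $\int_{|p|\ge1}e^{-|p|}|g-b|^2dp\lesssim\mathcal C(g)$.*

*Proof.* Write $d_\pm(r,\omega)=g(\pm(r+\omega))-g(\pm r)\mp c_g(\omega)$. The form
$$\mathcal C_1(g)=\sum_\pm\int_1^2\int_1^{7-\omega}|d_\pm|^2dr\,d\omega\lesssim\mathcal C(g)$$
is bounded on $L^2(I)$ and independent of $\alpha$. Averaging against $\phi(\omega)$ gives, up to errors of $L^2$ norm $O(\mathcal C_1(g)^{1/2})$,
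$$g(\pm r)=\int\phi(\omega)\big(g(\pm(r+\omega))\mp c_g(\omega)\big)d\omega\qquad(1<r<5),$$
$$g(\pm r)=\int\phi(\omega)\big(g(\pm(r-\omega))\pm c_g(\omega)\big)d\omega\qquad(3<r<7).$$
The right sides are smoothing operators applied to $g$. Therefore any bounded sequence in $L^2(I)$ on which $\mathcal C_1\to0$ is precompact.

If $\mathcal C_1(g)=0$, then $g$ is smooth on $I$. Differentiating $d_\pm=0$ in $r$ and in $\omega$ gives $g'(\pm r)=g'(\pm(r+\omega))=c_g'(\omega)$. So $g$ is affine on both components of $I$, with a common slope. This means $g\in V$ on $I$. The usual contradiction argument now yields $b\in V$ with $\|g-b\|_{L^2(I)}^2\lesssim\mathcal C_1(g)$.

Replace $g$ by $g-b$. Let $\|\cdot\|_*$ be the norm of $L^2((1,\infty),e^{-r}dr)$, and set $X=\|g(\pm\,\cdot)\|_*<\infty$. For $1<\omega<2$, splitting the integral at $1+\omega$ gives
$$X\le\|g\|_{L^2(I)}+e^{-1/2}\big(X+|c_g(\omega)|+\|d_\pm(\cdot,\omega)\|_*\big).$$
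We absorb $X$ and average in $\omega$. ∎

### 4.2. Small energies

**Lemma 4.3.** *We have $\int_{|p|<1}w_\alpha|g|^2dp\lesssim\ell^{-1}E_\alpha(\psi)+\|g\|_{L^2(I)}^2$.*

*Proof.* Use the transitions of Lemma 4.1, now with $1<\omega<2$ and $0<\tau<r<1$. By (4.1), the two densities are at least $c\sqrt r$ and $c$. By (2.10), $\kappa^2|\varepsilon_\alpha|^2\lesssim\tau+\alpha^2$.

The three energies other than $\pm r$ lie in $I$, and
$$|g(\pm r)|^2\lesssim|\Delta\psi|^2+|g(\pm(r+\omega))|^2+|g(\tilde r)|^2+|g(\tilde r+\omega)|^2 .$$
Integrate against $\sqrt r\,(\tau+\alpha^2)^{-1}d\tau\,dr\,d\tilde r\,d\omega$. The lemma follows from
$$\ell\min(1,r/\alpha)\le\log(1+r/\alpha^2)\lesssim\ell ,$$
where the lower bound for $r\le\alpha$ comes from concavity. ∎

*Proof of Propositions 2.5 and 2.6.* Suppose $P\psi=0$ and $E_\alpha(\psi)<\infty$. Let $b_1\in V$ be given by Lemma 4.2. Apply Lemma 4.3 to $g-b_1$, and use (2.3) and Lemma 4.1:
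$$|g-b_1|_\alpha^2\lesssim\ell^{-1}E_\alpha(\psi)+\ell^{-1}|b_1|^2+\eta|g|_\alpha^2 .$$
By orthogonality and (2.2),
$$|b_1|^2\approx\Big|\int|p|h^2b_1\,\overline{(g-b_1)}\,dp\Big|\lesssim|b_1|\,|g-b_1|_\alpha .$$
Thus $|b_1|+|g|_\alpha\lesssim|g-b_1|_\alpha$, and for small $\alpha$ the error terms can be absorbed. Using Lemma 4.1 once more, we conclude that
$$|g|_\alpha^2+\mathcal C(g)\lesssim\ell^{-1}E_\alpha(\psi).\tag{4.2}$$
Lemmas 4.1 and 4.3 use only upper bounds on $|\varepsilon_\alpha|$, and these also hold for $\varepsilon_0=1$. So (4.2) remains true with $E_0$ on the right. This proves Proposition 2.5. Lemma 3.4 and (4.2) give (2.4). ∎

## 5. Angular multiplier estimates

In this section we prove Theorem 2.1. For space-like $Q$, write $\omega=q\cos\beta$ with $0<\beta<\pi$, so that $\kappa=q\sin\beta$. Both velocities lie on the same side $s=\pm1$ of the line $\mathbb R\mathbf q$. For fixed $x\ne0$ and $\beta$, formula (7.1) gives, as $q\to0$,
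$$\theta_1-\varphi=s(\beta-\kappa/x)+O(q^2),\qquad\theta_3-\varphi=s(\beta+\kappa/x)+O(q^2).\tag{5.1}$$

### 5.1. The domain and the null space

Suppose $D_0(\chi)<\infty$, and let $\chi^{(m)}$ be a harmonic of $\chi$. By (2.3), the function $\psi=(1-P)\chi^{(m)}=ge^{im\theta}$ has $D_0(\psi)<\infty$. The norm $|g|_\alpha$ does not decrease as $\alpha\to0$, so Proposition 2.5 forces $g=0$. Hence $\chi\in H_c$.

On $\mathcal N$, the difference $[\chi]$ depends only on $Q$, so $D_\alpha$ vanishes there. Conversely, let $\chi=be^{im\theta}$ with $m\neq0$ and $D_0(\chi)=0$. By continuity, $[\chi]$ depends only on $Q$. Take $\varphi=0$ and $x=2p$, and let $q\to0$. By (5.1),
$$q^{-1}[\chi]\to e^{ims\beta}\Big(b'\cos\beta-ims\sin\beta\,\frac{b(p)}p\Big).$$
This must be independent of $p$, so $b=b'p$. It must also be independent of $s$, so
$$0=b'(\sin m\beta\cos\beta-m\cos m\beta\sin\beta)=b'\Big(\frac{m^3-m}3\beta^3+O(\beta^5)\Big).$$
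Thus $b=0$ or $m=\pm1$, and the null space is $\mathcal N$.

### 5.2. Large harmonics

Fix $b\in V$, put $\chi=be^{im\theta}$, and let $m\to+\infty$. Negative $m$ follow by conjugation. Constants are now independent of $m$. Write
$$[\chi]-c(Q)=f_m+r_m,\qquad f_m=b(p_3)(e^{im\theta_1}-e^{im\theta_3})\mathbf 1_{|\omega|<q}.$$

*Step 1: the remainder.* We use (2.8) and the inequality $|e^{imy}-1|^2\lesssim m^{1/2}(1-\cos y)^{1/4}$. For space-like $Q$, the identity (3.3) gives
$$|r_m|^2\lesssim m^{1/2}\tau^{1/4}q^2\big(q^{-1/4}+|p_1|^{-1/4}\big).$$
For time-like $Q$,
$$|r_m|^2\lesssim m^{1/2}\tau^{1/4}(1+R)^2\big(|p_1|^{-1/4}+|p_3|^{-1/4}\big),$$
and $\lambda_Q$ has density $O(qe^{-R/2})$ on an interval of length $2q$. In both cases $\int|r_m|^2d\lambda_Q\lesssim m^{1/2}\tau^{1/4}q^{7/4}e^{-R/3}$. Since $\kappa^2\ge q\tau$ and $Z\lesssim1$,
$$\int|r_m|^2d\Lambda\lesssim m^{1/2}\iint q^{-1/4}\tau^{-3/4}e^{-R/3}dq\,d\omega\lesssim m^{1/2}.$$

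*Step 2: the main term.* Put $\xi=m\kappa$. Then
$$\frac{dq\,d\omega}{q\kappa^2}=m\,\frac{d\xi\,d\beta}{\xi^2}.$$
By (2.5), $|f_m|^2\lesssim(1+|x|)^2\min(1,\xi^2/|p_1p_3|)$ and $d\lambda_Q\lesssim|p_1p_3|^{1/2}e^{-|x|/2}dx$. Therefore
$$\int|f_m|^2d\lambda_Q\lesssim\min(1,\xi^{3/2}),\tag{5.2}$$
which is integrable against $\xi^{-2}d\xi\,d\beta$.

For fixed $(\xi,\beta)$ we have $q\to0$, and $d\lambda_Q\to4|p|h^2dp$ on each branch, where $x=2p$. By (5.1),
$$f_m=-2is\,e^{im(\varphi+s\beta)}\,b(p)\sin\frac\xi{2p}+o(1).$$
Define
$$Y(\xi)=\int|p|h^2|b|^2\sin^2\frac\xi{2p}\,dp,\qquad F(\xi)=\int|p|h^2\,b\,\sin\frac\xi{2p}\,dp .$$
Dominated convergence in $x$ gives
$$Z\to8Z_0,\qquad\int|f_m|^2d\lambda_Q\to32Y,\qquad\int f_m\,d\lambda_Q=16e^{im\varphi}\sin(m\beta)F+o(1).$$
Consequently
$$\iint|f_m(a)-f_m(\tilde a)|^2d\lambda_Qd\lambda_Q=512\big(Z_0Y-\sin^2(m\beta)|F|^2\big)+o(1).$$
We integrate using (5.2), the identity $\int_0^\pi\sin^2(m\beta)\,d\beta=\pi/2$, and
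$$\int_0^\infty\sin\frac\xi{2p}\,\sin\frac\xi{2\tilde p}\,\frac{d\xi}{\xi^2}=\frac\pi4\,\frac{\operatorname{sgn}(p\tilde p)}{\max(|p|,|\tilde p|)} .$$
Together with Step 1, this yields $E_0(\chi)/m\to128\pi^3A(b)$.

*Step 3: the interference term.* We have
$$\Big|D_0(\chi)-\frac{N}{512\pi^3}E_0(\chi)\Big|\le\frac14\int|T_{13}||T_{14}||\Delta\chi|^2d\nu .$$
For $d>0$, let $U=\{q\ge d\}\cup\{||p_1|-|p_4||\le d\}$. A collision outside $U$ has $|k_1-k_4|>d$, so its image under $3\leftrightarrow4$ lies in $U$. The right side above is therefore at most
$$CE_0(\chi)^{1/2}\Big(\int_U|\Delta\chi|^2d\Lambda\Big)^{1/2}.$$

By Step 1, (5.2) and dominated convergence, the set $\{q\ge d\}$ contributes $o(m)$ to the last integral. When one transition is fixed, the condition $||p_1|-|p_4||\le d$ restricts the other to a set of $\lambda_Q$-measure $O(d)$. This part contributes $O(dm)+o(m)$. Letting $m\to\infty$ and then $d\to0$ proves (2.1).

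*Step 4: conclusion.* Since $2|b(p)b(\tilde p)|\le|b(p)|^2+|b(\tilde p)|^2$, we have $A(b)\ge Z_0\int h^2|b|^2dp$. As $V$ is finite-dimensional, (2.1) and (2.3) give
$$D_0(be^{im\theta})+|b|^2\approx(1+|m|)\,|b|^2$$
uniformly in $m$. Summing over the harmonics identifies the form domain.

If $\mu=0$, the map $p\mapsto-p$ preserves $D_0$ and the norm of $H$. The only even elements of $V$ are the constants, so $e^{im\theta}$ is an eigenfunction of $L_0$. Finally $A(1)=2Z_0$ and $\|e^{im\theta}\|_H^2=Z_0/(2\pi)$, so $\gamma_m/|m|\to\pi N$. ∎

## 6. The weak-coupling limit

### 6.1. Proof of Theorem 2.2

Only the $m$-th harmonic matters in the supremum. By Theorem 2.1, $S_0(j,z)$ is a supremum over functions $\chi_0=be^{im\theta}$ with $b\in V$. If $z=0$, we may require $\chi_0\perp\mathcal N$, for every value of $\alpha$. In either case,
$$D_0(\chi_0)+z\|\chi_0\|_H^2\ge c|b|^2 .\tag{6.1}$$
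So $S_0$ is finite and attained. Testing $S_\alpha$ with the maximizer and using (2.3), we get $S_\alpha\ge S_0-C\eta^{1/6}$.

For the upper bound, let $\chi=\chi_0+\psi$ with $P\psi=0$ and $D_\alpha(\chi)<\infty$. By (2.2) and Propositions 2.5 and 2.6, the terms containing $\psi$ satisfy
$$2\operatorname{Re}\langle j,\psi\rangle-2\operatorname{Re}D_\alpha(\chi_0,\psi)-D_\alpha(\psi)-z\|\psi\|_H^2\le C\frac{1+|b|}{\sqrt\ell}D_\alpha(\psi)^{1/2}-D_\alpha(\psi)\le C\frac{1+|b|^2}\ell .$$
Using (2.3) again,
$$S_\alpha(j,z)\le\sup_{\chi_0}\Big\{2\operatorname{Re}\langle j,\chi_0\rangle-z\|\chi_0\|_H^2-D_0(\chi_0)+C\frac{1+|b|^2}\ell\Big\}.$$
By (6.1), for small $\alpha$ this supremum is attained in a fixed bounded set. It is therefore at most $S_0+C/\ell$. ∎

### 6.2. Proof of Theorem 2.3

Let $\mu=0$ and $j=e^{i\theta}$. Then $j\perp\mathcal N$ and $Z_0=2\log2$. Moreover,
$$S_\alpha(\cos\theta,0)=\tfrac12S_\alpha(j,0),\qquad S_0(j,0)=\frac{\|j\|_H^2}{\gamma_1}=\frac{\log2}{\pi\gamma_1}.$$
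The upper bound now follows from Theorem 2.2.

For the lower bound we perturb the maximizer $j/\gamma_1$ near the tip of the cone. For small $r>0$, choose a Lipschitz function $0\le g\le1$, equal to one on $[2r,3r]$ and supported in $[r,4r]$. Put $\psi=ge^{i\theta}$. Then $|\langle j,\psi\rangle|\lesssim r^2$, and $D_\alpha(\psi)\le C_r\ell$ by Lemma 3.1.

*Step 1: the mixed term converges.* We have $|\Delta\psi|\le C_rR$. By (3.1) and Lemma 2.8,
$$\int|\Delta j||\Delta\psi|\,d\Lambda\le C_r\iint\frac{RZe^{-R/3}}{q\kappa}\,dq\,d\omega<\infty .$$
By (3.4), $\int_{G^c}|\varepsilon_\alpha|^{-2}|\Delta j||\Delta\psi|\,d\Lambda\le C_r\eta^{1/6}\ell^{1/2}\to0$. Since $\varepsilon_\alpha\to1$ uniformly on $G$, the function $|T_{13}|^2|\Delta j||\Delta\psi|$ converges in $L^1(\nu)$. The same holds for $T_{14}$. Generalized dominated convergence gives
$$\operatorname{Re}D_\alpha(j,\psi)\to B_r:=\frac14\int\Big(N|T_{13}|^2-\operatorname{Re}(T_{13}\overline{T_{14}})\Big)\operatorname{Re}\big(\Delta j\,\overline{\Delta\psi}\big)\,d\nu ,$$
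where the amplitudes are now those for $\alpha=0$.

*Step 2: the direct part is at least $cr$.* The map $(K_1,K_3)\mapsto(-K_3,-K_1)$ preserves $Q$ and $\lambda_Q$, and it exchanges the two velocities. Hence $\int[j]\,d\lambda_Q=0$, and
$$\iint\operatorname{Re}\big(\Delta j\,\overline{\Delta\psi}\big)d\lambda_Qd\lambda_Q=2Z\int(g_1+g_3)(1-\cos\delta)\,d\lambda_Q .$$
The integrand on the right is non-negative. Use (2.7) and keep only $p_1,p_3\in[2r,3r]$ and $\delta\in[1,2]$. There $q\approx\kappa\approx r$ and $Z\approx1$, which gives the lower bound $cr$.

*Step 3: the interference part is $O(r^{3/2})$.* Let $\tilde q=|k_1-k_4|$. By $|\Delta\psi|\le\sum g_i$ and the symmetries of a collision, this part is at most
$$C\int_{q\le\tilde q}g_1\,|\Delta j|\,\frac{|T_{13}|}{\tilde q}\,d\nu .$$
Put $y=p_2+p_4$. By (2.5) and (2.6), on each pair of branches,
$$|T_{13}|\,d\nu=C\kappa^{-2}\prod_i\big(|p_i|^{1/2}h_i\big)\,d\varphi\,dq\,d\omega\,dx\,dy .$$
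We also have
$$|\Delta j|\le\kappa\big(|p_1p_3|^{-1/2}+|p_2p_4|^{-1/2}\big),\qquad\tilde q^{-1}\le q^{-1/4}\big||p_1|-|p_4|\big|^{-3/4}.$$
The last singularity is integrable in $y$. The factor $g_1$ restricts $x$ to an interval of length $6r$, and it forces $\tau\le8r$. So the interference part is at most
$$Cr\iint_{\tau\le8r}\frac{e^{-q/4}}{q^{1/4}\sqrt{q\tau}}\,dq\,d\omega\lesssim r^{3/2}.$$

*Step 4: conclusion.* We can now fix $r$ so small that $d:=B_r/\gamma_1-\langle j,\psi\rangle>0$. Test $S_\alpha(j,0)$ with $j/\gamma_1-t\psi$, where $t>0$:
$$S_\alpha(j,0)\ge S_0(j,0)-C\eta^{1/6}+2t\,(d-o(1))-Ct^2\ell .$$
Choosing $t$ to be a small multiple of $1/\ell$ proves the lower bound. ∎

### 6.3. Proof of Corollary 2.4

By Theorem 2.2 and density,
$$\langle j,(z+L_\alpha)^{-1}j\rangle\to\langle j,(z+L_0)^{-1}Pj\rangle$$
for all $j\in H$ and $z>0$. The functions $(z+\cdot)^{-1}$ span a dense subspace of $C_0[0,\infty)$. Hence $f(L_\alpha)\to f(L_0)P$ weakly for every $f$ in that space. Applying this to $f$ and $|f|^2$ gives strong convergence. In particular, $e^{-tL_\alpha}\to e^{-tL_0}P$ strongly for $t>0$.

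At a fixed spatial frequency, the transport term is a bounded operator that commutes with $P$. The Duhamel series therefore converges uniformly in $\alpha$, and we may pass to the limit term by term. The evolutions are contractions, so dominated convergence in the frequency completes the proof. ∎

## 7. Carleman representation and proofs of the pointwise estimates

*Proof of Lemma 2.7.* We have $q^2=p_1^2+p_3^2-2p_1p_3\cos\delta$ and $\omega=p_1-p_3$, which give (2.5). Given $Q$ and $x$, the energies $p_{1,3}=(x\pm\omega)/2$ are determined. A non-degenerate triangle with sides $|p_1|,|p_3|,q$ exists exactly when $q$ lies strictly between $|\omega|$ and $|x|$. There are then two such triangles over $\mathbf q$.

On each branch,
$$dp_1dp_3=\tfrac12dx\,d\omega,\qquad q\,dq=|p_1p_3\sin\delta|\,d\delta=\tfrac12\kappa|x^2-q^2|^{1/2}d\delta .$$
The remaining angle may be taken to be $\varphi$. With $dQ=q\,dq\,d\varphi\,d\omega$, we obtain
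$$dk_1dk_3=\frac{|p_1p_3|}{\kappa|x^2-q^2|^{1/2}}\,dx\,dQ .$$
Since $|\langle u_3,u_1\rangle|^2=\cos^2\frac\delta2=|x^2-q^2|/(4|p_1p_3|)$, it follows that
$$|\langle u_3,u_1\rangle|^2h_1h_3\,dk_1dk_3=\frac{d\lambda_Q\,dQ}{4\kappa}.$$
This is (2.7). Applying it to both transitions gives the first formula in (2.6). The second follows from $n_3-n_1=2\sinh(\omega/2)h_1h_3$. ∎

*Proof of Lemma 2.8.* We have $2\min_i|p_i|=\big||x|-|\omega|\big|$ and $|p_1|+|p_3|=\max(|x|,|\omega|)$. The first two inequalities follow because $q$ lies between $|x|$ and $|\omega|$. The third follows from $\kappa^2=\tau(q+|\omega|)$.

The relations $|k_1-\mathbf q|=|p_1-\omega|$ and $|k_3+\mathbf q|=|p_3+\omega|$ give
$$v_1\cdot\mathbf q=\omega+\frac{q^2-\omega^2}{2p_1},\qquad v_3\cdot\mathbf q=\omega-\frac{q^2-\omega^2}{2p_3}.\tag{7.1}$$
For space-like $Q$ we have $\kappa^2\le2q\tau$, and (2.8) follows. For time-like $Q$ we have $\operatorname{sgn}(\omega)\mathbf q=|p_1|v_1+|p_3|v_3$ and $|\omega|=|p_1|+|p_3|$. Therefore
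$$\sum_{i=1,3}|p_i|\big(1-\cos(\theta_i-\theta_*)\big)=\tau,$$
which gives (2.8) in this case too.

The remaining bounds follow by integrating in $x$, using $|x^2-q^2|^{1/2}\le2|p_1p_3|^{1/2}$ and $h_1h_3\lesssim e^{-\max(|x|,|\omega|)/2}$. In the time-like case we also use $|x|<q$. ∎

*Proof of Lemma 2.9.* By (2.6), $\rho(q,qy)=\Phi(y)|1-y^2|^{-1/2}$, where
$$\Phi(y)=\frac N{8\pi q}\int|x^2-q^2|^{1/2}\Big[n\Big(\frac{x-qy}2\Big)-n\Big(\frac{x+qy}2\Big)\Big]dx .$$
The integral is over $|x|>q$ if $|y|<1$, and over $|x|<q$ if $|y|>1$. For $|y|<1$ we have $\Phi(0)=0$ and
$$|\Phi'|\lesssim\int_{|x|>q}|x|e^{-(|x|-q)/2}dx\lesssim1+q .$$
For $|y|>1$ we have $|\Phi|\lesssim q$ and $|\Phi'|\lesssim q^2$. The density of $\rho_q$ is therefore $O((1+q)/\kappa)$ in the space-like region and $O(q^2/(|\omega|\kappa))$ in the time-like region. This gives (2.11).

For (2.10), the imaginary part $\rho$ already obeys the bound. The real part is the Hilbert transform of $\rho(q,q\,\cdot)$ at $y=\omega/q$. Let $d=\min(1,\tau/q)$. On $|\tilde y-y|<d/2$, this function has derivative $O((1+q)^2d^{-3/2})$. So the principal value over that interval is $O((1+q)^2d^{-1/2})$. The rest is at most
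$$C(1+q)^2\int_{|\tilde y-y|>d/2}\frac{d\tilde y}{|1-\tilde y^2|^{1/2}\,|\tilde y-y|}\lesssim(1+q)^2d^{-1/2}.$$

For (2.12) we use the following characterization of Stieltjes functions [17, Corollary 7.4]. Suppose that $f$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, non-negative on $(0,\infty)$, and satisfies $\operatorname{Im}s\cdot\operatorname{Im}f(s)\le0$. Then
$$f(s)=c+\int_{[0,\infty)}\frac{d\varsigma(t)}{t+s}$$
with $c\ge0$ and $\varsigma\ge0$. By Fatou's theorem on boundary values, the absolutely continuous part of $\varsigma$ has density $\pi^{-1}\operatorname{Im}f(-t-i0)$.

Since $\rho$ is odd in $\omega$ and positive for $\omega>0$, the function
$$f_0(s)=\Pi(q,i\sqrt s)=\frac1\pi\int_0^\infty\frac{\rho(q,\sqrt t)}{t+s}\,dt$$
has these properties. So does $f=f_0/(1+2\pi\alpha f_0/q)$, whose density is $\pi^{-1}\rho\,|\varepsilon_\alpha|^{-2}$ evaluated at $\omega=\sqrt t$. For $s>0$ it follows that
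$$\frac1\pi\int_0^\infty\frac{(\rho\,|\varepsilon_\alpha|^{-2})(q,\sqrt t)}{t+s}\,dt\le f(s)\le f_0(s).$$
Letting $s\downarrow0$ gives (2.12). ∎
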